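\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CP}{\#\mathrm{CP}}
\newcommand{\ceo}{\#\mathrm{EO}}
\newcommand{\sP}{\#\mathrm{P}}
\newcommand{\F}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\T}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cl}{cl}

\title{\bf A Dichotomy for Counting Weighted Circuit Partitions\\ in Every Complex Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counting Eulerian orientations is the case $\delta=2$ of a family of problems in which the edges of a graph are partitioned into circuits and each circuit receives weight $\delta$. For a positive integer $\delta$, the weighted problems of this kind are the Holant problems on a domain of size $\delta$ with orthogonally invariant signatures. When $\delta$ is not an integer, no finite domain represents them, and the recent Holant dichotomies do not apply.

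We prove an FP versus $\sP$-hard dichotomy for every algebraic complex $\delta$ and every finite set of complex-valued signatures, with no restriction on arity or symmetry. The criterion is explicit. For $\delta\ne2$, the problem is tractable exactly when every signature is equivalent to a single fixed way of pairing its edges. Thus Eulerian orientations are the only member of the family with nontrivial tractable cases.

The main step reduces every arity to arity four. It uses no positivity, which is unavailable in complex dimension. Instead we evaluate an infinitesimal rotation identity on two copies of a signature, and obtain a vanishing sum in which every obstruction contributes the same nonzero number.
\end{abstract}

\section{Introduction}

Let $G$ be a graph in which every vertex has even degree. A \emph{circuit partition} of $G$ is obtained by pairing up the edges at each vertex, which splits $G$ into closed trails, called circuits. Give every circuit the weight $\delta$ and sum over all circuit partitions. The result is the circuit partition polynomial, a form of the Martin polynomial~\cite{Mar77,LV83}. A circuit can be directed in two ways, so the value at $\delta=2$ is, up to an explicit factor, the number of Eulerian orientations of $G$. Computing that number is $\sP$-complete~\cite{MW96}.

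To ask which local rules make such a problem easy, we let each vertex carry a \emph{signature}, which assigns a complex weight to each pairing of its edges. The resulting sums are the transition polynomials of~\cite{Jae90,EMS02}. They include the Tutte polynomial of a plane graph and the Penrose polynomial. We write $\CP_\delta(\F)$ for the problem of evaluating them with signatures from a fixed set $\F$.

The parameter $\delta$ is a dimension. For a positive integer $d$, a theorem of Brauer~\cite{Bra37} identifies $\CP_d$ with the Holant problems on a domain of size $d$ whose signatures are invariant under the orthogonal group. In particular, $\CP_2$ is the weighted Eulerian orientation problem $\ceo$ for signatures that are unchanged when all arrows are reversed. Negative integers give networks with anticommuting variables~\cite{RS21}. Other values give networks in Deligne's interpolation categories~\cite{Del07}.

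On finite domains the complexity classification was recently completed. Guan, Shao and Shi~\cite{GSS26} removed the NP oracle from the classification of $\ceo$ in~\cite{MWX25}. Liu, Meng and Wang~\cite{LMW26} then treated all Boolean Holant problems, and Zhou~\cite{Zho26} all finite domains. These results do not reach a non-integer $\delta$. There the inner product matrix of the pairings of $2k$ edges is nonsingular~\cite{HW89}, and its rank $(2k-1)!!$ eventually exceeds $d^{2k}$ for every $d$. The tools also fail, since the proof in~\cite{Zho26} balances tensors in a Hermitian norm and studies their positive semidefinite marginals. Hardness for general $\delta$ has been proved for particular signatures, by way of the Tutte polynomial~\cite{Ver05,EMS07,BDM10}. We know of no earlier classification for arbitrary signatures.

We give such a classification for all $\delta$ at once. Call a signature a \emph{wiring} if it is equivalent, in the sense of Definition~\ref{def:wiring}, to one that puts all its weight on a single pairing. For non-integer $\delta$ this simply means that at most one pairing has nonzero weight.

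\begin{theorem}\label{thm:main}
Let $\delta$ be an algebraic complex number and let $\F$ be a finite set of signatures with algebraic complex values. Then $\CP_\delta(\F)$ is in $\mathrm{FP}$ or is $\sP$-hard.
\begin{enumerate}
\item If $\delta\neq2$, it is in $\mathrm{FP}$ when every signature in $\F$ is a wiring, and is $\sP$-hard otherwise.
\item If $\delta=2$, it is in $\mathrm{FP}$ when the associated $\ceo$ signatures are all affine or all of product type, and is $\sP$-hard otherwise.
\end{enumerate}
\end{theorem}

Part 2 follows quickly from the $\ceo$ dichotomy~\cite{MWX25,GSS26}. Part 1 is the new result, and its proof uses no Holant dichotomy. At positive integers it makes the general test of~\cite{Zho26} explicit for invariant signatures.

\begin{corollary}\label{cor:orth}
Let $d\ge3$. A Holant problem on a domain of size $d$, given by finitely many algebraic $O(d)$-invariant signatures, is $\sP$-hard unless every signature is a scalar multiple of a tensor product of binary equalities.
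\end{corollary}

\begin{corollary}\label{cor:martin}
Let $k\ge2$. Evaluating the circuit partition polynomial of a $2k$-regular multigraph at an algebraic number $\delta$ is in $\mathrm{FP}$ if $\delta\in\{1,0,-2,-4,\dots,-2k+2\}$, and is $\sP$-hard otherwise.
\end{corollary}

The difficulty lies in the signatures of high arity, as one example shows. The usual way to lower the arity is to add a self-loop. Choose five pairings of six edges that together contain each of the fifteen pairs once. For non-integer $\delta$ there is a unique signature $f_6$ that evaluates to $\delta$ when closed by one of these five pairings, and to $1$ when closed by any of the other ten. It is not a wiring. Yet each of its fifteen self-loops is a wiring, so self-loops reveal nothing.

Exceptional signatures of arity six and eight are also the main obstacle in the real Boolean Holant dichotomy~\cite{SC20}. There, as in~\cite{CFS20}, one joins two copies of a signature and uses the equality case of the Cauchy--Schwarz inequality. We borrow the two-copy gadget, but for us a nonzero signature can have norm zero. Our replacement is the identity
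\[
\sum_{j\ne i}(E_{ij}-X_{ij})f=(\delta-1)f,
\]
where $X_{ij}$ exchanges two edges, and $E_{ij}$ joins them and creates a new pair in their place. The identity is classical: it expresses invariance under infinitesimal rotations, and its operators are those of~\cite{Naz96}. We use it twice on two copies of $f$. The first use finds a candidate pair of edges. The second shows that a certain sum vanishes, although each obstruction to splitting off this pair contributes the same nonzero amount. This handles every arity, and leaves a problem about signatures of arity four that we solve by interpolation.

Our theorem concerns general undirected graphs. We do not classify planar inputs, weights that depend on the direction of a circuit, or weighted Euler tours, which form the coefficient of $\delta^1$.

\section{Preliminaries}

\subsection{Counting circuit partitions}

Graphs may have loops and parallel edges. Numbers in a problem definition are algebraic, and reductions are polynomial-time Turing reductions.

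A \emph{pairing} of a set is a partition of it into pairs. A \emph{signature} of arity $2k$ is a formal linear combination $f=\sum_\pi f(\pi)\pi$ of the pairings of $2k$ ordered \emph{legs}.

\begin{definition}[Counting circuit partitions]
An instance $\Omega$ of $\CP_\delta(\F)$ is a graph in which each vertex $v$ has a signature $f_v\in\F$ and a bijection between its half-edges and the legs of $f_v$. The output is
\[
Z_\delta(\Omega)=\sum_{(\pi_v)}\delta^{\,c((\pi_v))}\prod_v f_v(\pi_v),
\]
where $\pi_v$ ranges over the pairings at $v$ and $c((\pi_v))$ is the number of circuits.
\end{definition}

For two pairings of the same legs, put $\ip{\pi}{\sigma}=\delta^{\ell(\pi,\sigma)}$, where $\ell(\pi,\sigma)$ is the number of cycles in their union. Extend this bilinearly. The numbers $\ip f\pi$ are the \emph{values} of $f$.

\begin{definition}[Wiring]\label{def:wiring}
A signature is \emph{null} if all its values are zero. We write $f\equiv h$ if $f-h$ is null. A signature $f$ is a \emph{wiring} if $f\equiv c\pi$ for some scalar $c$, possibly zero, and some pairing $\pi$.
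\end{definition}

\begin{lemma}\label{lem:easy}
Replacing a signature by an equivalent one does not change $Z_\delta$. If all signatures in $\F$ are wirings, then $\CP_\delta(\F)\in\mathrm{FP}$.
\end{lemma}
\begin{proof}
Summing over the pairings at all vertices other than $v$ expresses $Z_\delta$ as a linear combination of the values of $f_v$. This proves the first claim. For the second, replace every $f_v$ by $c_v\pi_v$. One circuit partition remains, and we count its circuits.
\end{proof}

\subsection{Gadgets}

A \emph{gadget} is an instance with dangling edges. It may contain bare wires that meet no vertex. Its signature is obtained by summing over the pairings at its vertices, giving each closed circuit the weight $\delta$, and recording how the dangling edges are paired. We identify a gadget with its signature.

We say that a signature $g$ can be \emph{adjoined} to $\F$ if $\CP_\delta(\F\cup\{g\})$ reduces to $\CP_\delta(\F)$. Gadgets can be adjoined, and so can their scalar multiples and signatures equivalent to them. Each proof below adjoins finitely many signatures in turn.

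For legs $i\neq j$, let $\partial_{ij}f$ be the result of joining them. Let $X_{ij}f$ be the result of exchanging them, and let $E_{ij}f$ be $\partial_{ij}f$ with the pair $\{i,j\}$ added. The operators $X_{ij}$ and $E_{ij}$ are self-adjoint, and $\ip f{E_{ij}h}=\ip{\partial_{ij}f}{\partial_{ij}h}$.

Signatures with $n$ input legs and $n$ output legs can be composed. They form the Brauer algebra $B_n$. The trace $\tr$ joins each output to the corresponding input. The algebra $B_2$ has the basis $I,X,E$ given by the three pairings of four legs. For $\delta\ne0$ it has the orthogonal idempotents
\[
P_0=\frac E\delta,\qquad P_+=\frac{I+X}2-\frac E\delta,\qquad P_-=\frac{I-X}2,
\]
whose traces are $1$, $d_+=(\delta+2)(\delta-1)/2$ and $d_-=\delta(\delta-1)/2$. The element $\alpha I+\beta X+\gamma E$ equals $eP_0+sP_++tP_-$, where
\begin{equation}\label{eq:eig}
(e,s,t)=(\alpha+\beta+\delta\gamma,\ \alpha+\beta,\ \alpha-\beta).
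\end{equation}
We call $(\alpha,\beta,\gamma)$ its \emph{coefficients} and $(e,s,t)$ its \emph{eigenvalues}. Permuting the legs permutes the coefficients in every possible way.

The inner product matrix of $I,X,E$ has $\delta^2$ on the diagonal and $\delta$ elsewhere. It is nonsingular unless $\delta\in\{0,1,-2\}$. For $\delta=-2$, the null signatures of arity four are the multiples of $I+X+E$.

\subsection{Known results}

\begin{theorem}[\cite{PB83,Ver05}]\label{thm:known}
Counting the independent sets of a bipartite graph is $\sP$-hard. So is counting the proper $4$-colorings of a connected planar graph.
\end{theorem}

For a finite set $\mathcal S\subseteq B_n$, let $\cl(\mathcal S)$ be the Zariski closure of the set of scalar multiples of nonempty products of elements of $\mathcal S$. It is closed under multiplication and under limits. The following form of interpolation is taken from~\cite[Theorem 2.6]{Zho26}. We repeat the argument because our signatures are not tensors.

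\begin{lemma}\label{lem:interp}
If $\mathcal S$ consists of gadgets, then every algebraic $T\in\cl(\mathcal S)$ can be adjoined.
\end{lemma}
\begin{proof}
An instance with $r$ occurrences of $T$ has value $\Phi(T)$, where $\Phi$ is a homogeneous polynomial of degree $r$ on $B_n$. Let $\nu(A)$ be the vector of all monomials of degree $r$ in the coefficients of $A$. As $n$ is fixed, its length is polynomial in $r$.

For each $S\in\mathcal S$ there is a linear map $L_S$ with $\nu(SA)=L_S\nu(A)$. Start from the vectors $\nu(S)$ and apply these maps until the span stops growing. This finds polynomially many products $W_j$, of polynomial length, such that the $\nu(W_j)$ span the same space as the vectors of all products.

A linear form that vanishes on this space is a homogeneous polynomial that vanishes on $\cl(\mathcal S)$. Hence $\nu(T)=\sum_jc_j\nu(W_j)$, and so $\Phi(T)=\sum_jc_j\Phi(W_j)$. Each $\Phi(W_j)$ is an oracle query. The $c_j$ are found by linear algebra on numbers of polynomial size in a fixed number field.
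\end{proof}

An $\ceo$ signature is a Boolean function supported on strings of half weight. It is \emph{affine} if it is a constant times the indicator of an affine subspace times $i^{\,l_1+\dots+l_m}$, where the $l_j$ are $0$-$1$ valued affine forms over $\mathbb F_2$. It is of \emph{product type} if it is a product of unary functions, equalities and disequalities.

\begin{theorem}[\cite{MWX25,GSS26}]\label{thm:eo}
For a finite set $\mathcal G$ of $\ceo$ signatures, $\ceo(\mathcal G)$ is in $\mathrm{FP}$ if both of the following conditions hold, and is $\sP$-hard otherwise.
\begin{enumerate}
\item Over all $g\in\mathcal G$, the XORs of three support strings of $g$ that leave the support are all above half weight, or are all below half weight.
\item Over all $g\in\mathcal G$ and all pairings $M$ of its variables, the restrictions of $g$ to the strings that differ on each pair of $M$ are all affine, or are all of product type.
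\end{enumerate}
\end{theorem}

The $\ceo$ signature \emph{associated} with $f$ is $\widehat f(x)=\sum_\pi f(\pi)$, where the sum is over the pairings $\pi$ such that the string $x$ differs on each pair of $\pi$.

\section{An interpolation-based hardness proof}\label{sec:four}

In this section we prove hardness at arity four, and deduce Theorem~\ref{thm:main} from a structural theorem that is proved in Section~\ref{sec:arity}. Call $\F$ \emph{rich} if one can adjoin a finite set $\mathcal S\subseteq B_2$ with $\cl(\mathcal S)=B_2$.

\begin{lemma}\label{lem:rich}
If $\delta\notin\{0,1,-2\}$ and $\F$ is rich, then $\CP_\delta(\F)$ is $\sP$-hard.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:interp}, we may use any fixed algebraic elements of $B_2$. Call an ordered pair of legs a \emph{bundle}, and let $u$ be the pairing of a bundle. Then $u\T u=\delta$, $uu\T=\delta P_0$ and $P_\pm u=0$.

Take the three bundles $(1,2)$, $(3,4)$ and $(5,6)$, and set
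\[
m_\varepsilon=\Big[(P_0+P_+)\otimes(P_0+P_-)\otimes\big(P_0+\varepsilon^{-1}(P_++P_-)\big)\Big](I+\varepsilon X_{45})(I+\varepsilon X_{25})(u\otimes u\otimes u).
\]
The pairing $X_{25}(u\otimes u\otimes u)$ joins the first bundle to the third by $I=P_0+P_++P_-$. In the same way, $X_{45}(u\otimes u\otimes u)$ joins the second bundle to the third. The term containing both exchanges is $O(\varepsilon)$. So, as a map from the third bundle to the first two,
\[
m:=\lim_{\varepsilon\to0}m_\varepsilon=(u\otimes u)u\T+P_+\otimes u+u\otimes P_-.
\]
Place the elements of $\mathcal S$ on any two of six strands. The closure of the resulting subset of $B_6$ contains all products of two-strand operators. Hence it contains $m_\varepsilon(u\otimes u\otimes u)\T$ and its limit. Applying that limit to $u\otimes u\otimes u$ gives $\delta^3m$, so $m$ can be adjoined.

Joining two copies of $m$ along the third bundle gives
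\[
mm\T=\delta^3P_0\otimes P_0+\delta P_+\otimes P_0+\delta P_0\otimes P_-.
\]
Multiplying by $\delta^{-3}(P_0+\delta^2P_+)\otimes(P_0+\delta^2P_-)$ gives
\[
Q=P_0\otimes P_0+P_+\otimes P_0+P_0\otimes P_-.
\]

Now let $H$ be a bipartite graph. Give each vertex a bundle that closes up on itself. For each edge, pass the bundles of its left and right ends through a copy of $Q$. Also insert $P_0+P_+/d_+$ on each left bundle and $P_0+P_-/d_-$ on each right bundle. This is possible because $d_\pm\ne0$.

Expand into idempotents. By orthogonality, a nonzero term uses a single idempotent along each bundle, and then the bundle contributes $1$. The operator $Q$ forbids exactly the case in which neither end of an edge uses $P_0$. The value is therefore the number of independent sets of $H$, and Theorem~\ref{thm:known} applies.
\end{proof}

Call a number \emph{free} if it is neither zero nor a root of unity.

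\begin{lemma}\label{lem:two}
Let $\delta\notin\{0,1,\pm2\}$. If one can adjoin a signature of arity four with exactly two nonzero coefficients, then $\F$ is rich.
\end{lemma}
\begin{proof}
After permuting legs and scaling, the signature is $I+xE$ with $x\neq0$. Its square is $I+x(2+\delta x)E$. So squaring sends $x=1$ to $\delta+2$ and $x=-1$ to $\delta-2$. After at most two squarings we have $x\notin\{0,\pm1\}$, unless $\delta=-1$ and $x=1$.

In that exceptional case, $(I+X)(I+E)=I+X+2E$. Permuting its legs gives coefficients $(2,1,1)$ and eigenvalues $(2,3,1)$. As $2$ and $3$ are multiplicatively independent, the closure of this element is $B_2$.

Now let $x\notin\{0,\pm1\}$. We have the signatures $I+xX$, $I+xE$ and $I+x^{-1}E$. Each has two equal eigenvalues, and the ratios of the remaining eigenvalue to these are
\[
\rho_1=\frac{1-x}{1+x},\qquad \rho_2=1+\delta x,\qquad \rho_3=1+\frac\delta x.
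\]
We claim that one of them is free. If $\rho_1$ is not, then $x=iy$ with $y$ real. If one of $\rho_2,\rho_3$ is zero, then the other is $1+y^{2}$ or $1+y^{-2}$, which is free. If $|\rho_2|=|\rho_3|=1$, then $|\delta|^2y^2=2y\operatorname{Im}\delta$ and $|\delta|^2=-2y\operatorname{Im}\delta$, which is impossible. This proves the claim.

The closure of the corresponding signature is the span of $I$ and $X$, or the span of $I$ and $E$. By permuting legs, we can therefore adjoin any algebraic signature with two nonzero coefficients. We choose those with eigenvalues $(2,1,1)$ and $(1,1,2)$, whose joint closure is $B_2$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $\delta\notin\{0,1,\pm2\}$, and let $R$ be a gadget of arity four with three nonzero coefficients. Then $\F$ is rich, or $\delta=4$ and one can adjoin $2I+2X-E$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:two}, we may assume that no signature with exactly two nonzero coefficients can be adjoined.

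\emph{Step 1: we may assume that two nonzero eigenvalues of $R$ have a free ratio.}
Suppose that this fails for every order of the legs. By~\eqref{eq:eig}, the ratio of any two coefficients is then $\pm1$ or purely imaginary. The three cyclic ratios have product $1$, so they cannot all be purely imaginary. Hence $s=0$ or $t=0$ for some order of the legs. There are three cases.
\begin{itemize}
\item If $t=0$ and $e\ne0$, then a power of $R$ is proportional to $I+X$, contrary to our assumption.
\item If $t=e=0$, then $R$ is proportional to $P_+$. Permuting its coefficients to $(\delta,-2,\delta)$ gives the eigenvalues $\big((\delta+2)(\delta-1),\ \delta-2,\ \delta+2\big)$.
\item If $s=0$, then $e=\delta\gamma\neq0$, and a power of $R$ is proportional to $P_0+P_-$. Permuting its coefficients to $(\delta,2,-\delta)$ gives the eigenvalues $\big((2-\delta)(1+\delta),\ \delta+2,\ \delta-2\big)$.
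\end{itemize}
In the last two cases, the new $s$ and $t$ are nonzero. If $|s|=|t|$, then $\delta$ is purely imaginary and $|e/t|=|\delta\mp1|>1$. So $s/t$ or $e/t$ is free, and we replace $R$ by this new signature.

\emph{Step 2: the closure of $R$ contains a conic.}
If $R$ has a zero eigenvalue, then $\cl(\{R\})$ is one of the planes $e=0$, $s=0$, $t=0$. Each of these contains $I+X$ or $I-X$, contrary to our assumption.

So $R$ is invertible. Modulo scalars, the invertible elements of its closure form an infinite closed subgroup of $(\mathbb C^*)^2$. Hence the closure contains all elements with eigenvalues $(z^j,1,z^l)$, $z\in\mathbb C^*$, for some coprime integers $j,l$. For such an element, $\gamma=0$ means $z^j=1$, and $\alpha\beta=0$ means $z^{2l}=1$. If exactly one of these holds, there are exactly two nonzero coefficients.

The two equations therefore have the same solutions, and we may take $(j,l)=(\pm2,1)$. If $j=-2$, then letting $z\to\infty$ puts $I-X$ in the closure, which is excluded. So $j=2$, and the closure contains the conic $es=t^2$. In coefficients, this conic is
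\[
C:\quad 4\alpha\beta+\delta\gamma(\alpha+\beta)=0.
\]

\emph{Step 3.}
If $\delta=4$, then $C$ contains $2I+2X-E$. Otherwise, exchanging $\alpha$ and $\gamma$ gives a different irreducible conic $C'$, whose algebraic points can also be adjoined. The function $es/t^2$ equals $1$ at $I\in C'$. It is not constant on $C'$, because $C'\neq C$. So it takes a free value at some invertible algebraic point $R'$ of $C'$. The closure of $R'$ together with the element of $C$ with eigenvalues $(4,1,2)$ is $B_2$.
\end{proof}

Two values of $\delta$ need a different source of hardness.

\begin{lemma}\label{lem:planar}
The problems $\CP_{-2}(\{2I+E\})$ and $\CP_4(\{2I+2X-E\})$ are $\sP$-hard.
\end{lemma}
\begin{proof}
Let $H$ be a connected plane graph with $n$ vertices and $h$ edges. Place $r=2I+E$ at each vertex of its medial graph, so that $I$ omits the corresponding edge of $H$ and $E$ includes it. An edge set $A$ with $\kappa(A)$ components gives $2\kappa(A)+|A|-n$ circuits. Hence
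\[
Z_{-2}=2^h(-2)^{-n}\sum_A(-1)^{|A|}4^{\kappa(A)}.
\]
The sum is the number of proper $4$-colorings of $H$. This proves the first claim.

Since $4^c=(-2)^c(-2)^c$, an instance at $\delta=4$ can be read as two layers at $\delta=-2$ that use the same pairing at each vertex. In each layer we may replace $X$ by $-I-E$. The signature $2I+2X-E$ then becomes
\[
2I\otimes I+2(I+E)\otimes(I+E)-E\otimes E=r\otimes r.
\]
So its value on the medial graph is $Z_{-2}^2$, which determines the number of colorings.
\end{proof}

\begin{theorem}\label{thm:four}
Let $\delta\notin\{0,1,2\}$. If some gadget of arity four is not a wiring, then $\CP_\delta(\F)$ is $\sP$-hard.
\end{theorem}
\begin{proof}
For $\delta\ne-2$, the gadget has at least two nonzero coefficients, and Lemmas~\ref{lem:rich}--\ref{lem:planar} apply.

Let $\delta=-2$. Since $I+X+E$ is null, the three coefficients are distinct. The gadget is equivalent to a multiple of $I+xE$, where $x=(\gamma-\beta)/(\alpha-\beta)\notin\{0,1\}$. Permuting legs also gives $1/x$ and $1/(1-x)$ in place of $x$. The corresponding ratios $e/s$ are
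\[
1-2x,\qquad \frac{x-2}x,\qquad \frac{x+1}{x-1}.
\]
If $x\in\{2,-1\}$, the first is $\mp3$. Otherwise the last two are nonzero. They cannot both have modulus one, since that requires $\operatorname{Re}x=1$ and $\operatorname{Re}x=0$. So one ratio is free. By Lemma~\ref{lem:interp} we can adjoin $2I+E$, and Lemma~\ref{lem:planar} applies.
\end{proof}

It remains to pass from arity four to every arity.

\begin{theorem}[Arity four suffices]\label{thm:arity}
Let $\delta\notin\{0,1\}$. If every gadget of arity four over $\F$ is a wiring, then every gadget over $\F$ is a wiring.
\end{theorem}

Assuming this theorem, which we prove in Section~\ref{sec:arity}, we can finish the classification.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\delta\in\{0,1\}$, then all pairings of a given arity are equivalent, so every signature is a wiring and Lemma~\ref{lem:easy} applies. If $\delta\notin\{0,1,2\}$, combine Lemma~\ref{lem:easy} with Theorems~\ref{thm:four} and~\ref{thm:arity}.

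Let $\delta=2$. Replacing the weight of each circuit by a sum over its two directions shows that $\CP_2(\F)$ is exactly $\ceo(\{\widehat f:f\in\F\})$. The support of $\widehat f$ is closed under complementation. Complementing one of three strings turns an XOR above half weight into one below half weight. So the first condition of Theorem~\ref{thm:eo} holds exactly when all supports are affine.

An affine support of half weight consists of strings that differ on each pair of some pairing~\cite{CFS20}. In that case $\widehat f$ is itself one of the restrictions in the second condition. Hence the problem is $\sP$-hard unless the $\widehat f$ are all affine or all of product type. Conversely, both classes have affine supports and are closed under these restrictions, so both conditions then hold.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:orth} and~\ref{cor:martin}]
The $O(d)$-invariant tensors are spanned by the products of binary equalities indexed by pairings~\cite{Bra37}. Contracting these products gives $d$ for each circuit. They are real tensors, so the standard bilinear form is nondegenerate on their span. Thus a signature is null exactly when its tensor is zero, and Corollary~\ref{cor:orth} follows.

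All values of the sum of all pairings of $2k$ legs equal $\delta(\delta+2)\cdots(\delta+2k-2)$. For $\delta\notin\{0,1\}$ and $k\ge2$, a non-null wiring has nonconstant values. So the sum is a wiring exactly at the listed points. For $\delta=2$, the associated signature is supported on all strings of half weight, and this set is not affine.
\end{proof}

\section{Exploiting rotation invariance on two copies of a signature}\label{sec:arity}

Throughout this section, $\delta\notin\{0,1\}$ and every gadget of arity four is a wiring.

A triple of nonzero numbers is \emph{marked} at one of its positions if that entry is $\delta$ times each of the other two. As $\delta\neq1$, the position is unique. The values of a non-null wiring $c\pi$ of arity four form a triple marked at $\pi$. A \emph{line} is a set of three pairings that agree outside four legs.

\begin{lemma}\label{lem:line}
All values of a non-null gadget are nonzero, and its values on each line form a marked triple.
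\end{lemma}
\begin{proof}
The values on a line are the values of the gadget of arity four obtained by closing the other legs. So they are all zero or they form a marked triple. Any two pairings are connected by a sequence of lines, so one zero value would make all values zero.
\end{proof}

Write $D_{ij}=E_{ij}-X_{ij}$.

\begin{lemma}\label{lem:ward}
On signatures of arity $2k$, we have $\sum_{j\ne i}D_{ij}=\delta-1$ for every leg $i$. Consequently, for any two legs $a,b$,
\begin{equation}\label{eq:casimir}
\sum_{\{c,d\}\cap\{a,b\}=\emptyset}D_{cd}=D_{ab}+(k-2)(\delta-1).
\end{equation}
\end{lemma}
\begin{proof}
Apply the first sum to a pairing $\pi$. The partner of $i$ contributes $(\delta-1)\pi$. For any other pair $\{j,j'\}$ of $\pi$, we have $E_{ij}\pi=X_{ij'}\pi$ and $E_{ij'}\pi=X_{ij}\pi$, so these terms cancel.

Now sum the identity over $i\notin\{a,b\}$ and subtract its sum over $i\in\{a,b\}$. The terms with exactly one leg in $\{a,b\}$ cancel, and dividing by two gives~\eqref{eq:casimir}.
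\end{proof}

For $\delta=-1$ a marked triple carries less information, and we first treat arity six directly.

\begin{lemma}\label{lem:minus}
If $\delta=-1$, then every gadget of arity six is a wiring.
\end{lemma}
\begin{proof}
Let $f$ be a non-null gadget of arity six, and put $g(\pi)=\ip f\pi$. By Lemma~\ref{lem:line}, we can scale $f$ so that $g$ takes the values $\pm1$ and is not constant on any of the fifteen lines.

A \emph{cut} $C$ divides the legs into two triples. There are ten cuts. Six pairings cross $C$ three times, and we regard them as permutations. Let $v_C$ be their sign, extended by zero to the other nine pairings. It is well defined up to an overall sign.

We first show that the dot product satisfies
\begin{equation}\label{eq:six}
v_C\cdot g\in\{0,\pm6\}.
\end{equation}
Use $C$ to regard $f$ as an element $T\in B_3$. Let $A=\frac16\sum_{\tau\in S_3}\sgn(\tau)\tau$. It annihilates the nine other pairings, so $AT=\chi(T)A$ for a multiplicative function $\chi$. Since $\tr A=\delta(\delta-1)(\delta-2)/6=-1$, we obtain $\chi(T)=\pm(v_C\cdot g)/6\in\frac13\mathbb Z$.

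Joining two inputs of $T$ gives plus or minus a pairing, and that pairing joins two outputs. The same therefore holds for $T^2$. By Lemma~\ref{lem:line}, all values of $T^2$ are $\pm1$. Hence $\chi(T)^2\in\frac13\mathbb Z$ as well. So $\chi(T)$ is an integer, which proves~\eqref{eq:six}.

Put $S=\sum_\pi g(\pi)$. Each line has sum $\pm1$ and each pairing lies on three lines, so $S$ is odd and $|S|\le5$. The sum $\sum_Cv_C(\pi)v_C(\pi')$ equals $4$ if $\pi=\pi'$. It equals $-2$ for distinct pairings on a line, and $1$ otherwise. The sums of $g(\pi)g(\pi')$ over ordered pairs of these three kinds are $15$, $-30$ and $S^2+15$. Thus
\[
\sum_C(v_C\cdot g)^2=S^2+135.
\]
By~\eqref{eq:six}, this is a multiple of $36$. So $S=\pm3$, and $v_C\cdot g=\pm6$ for some cut $C$. Replacing $f$ by $-f$ if necessary, assume $S=-3$.

On the six permutations of this cut, $g=\pm v_C$. The other nine pairings are indexed by their single crossing pair. They form a $3\times3$ array whose rows and columns are lines. Their values sum to $-3$, so exactly three of them are $+1$, one in each row and column. These three positions define a permutation $\tau$.

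Let $g_\tau$ be the vector of values of the pairing $\tau$. It agrees with $g$ on the array and equals $\pm v_C$ on the permutations. So $g=g_\tau$ or $g=g_\tau\pm2v_C$. Any other cut $C'$ shares two permutations with $C$, and $v_C\cdot v_{C'}=\pm2$. Since both $g$ and $g_\tau$ satisfy~\eqref{eq:six} for $C'$, the second alternative is impossible. Hence $f\equiv\tau$.
\end{proof}

Let $K$ be a non-null gadget of arity eight, with its legs divided into sets $L$ and $R$ of size four. Closing $L$ by a pairing $p$ gives a non-null wiring on $R$. Denote its pairing by $\mu(p)$.

\begin{lemma}\label{lem:grid}
The map $\mu$ is constant or bijective.
\end{lemma}
\begin{proof}
\emph{Case $\delta\ne-1$.}
Suppose that the image of $\mu$ has two elements. Close both $L$ and $R$, with columns indexed by the pairings of $L$. After reordering, the values form the matrix
\[
\begin{pmatrix}\delta c_1&\delta c_2&c_3\\ c_1&c_2&\delta c_3\\ c_1&c_2&c_3\end{pmatrix},
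\]
and every row is marked. If $c_1=c_2$, the third row gives $c_3=\delta c_1$ and the second gives $c_3=c_1$, a contradiction. Otherwise, by symmetry, the third row gives $c_3=c_1$ and $c_2=\delta c_1$. The first row is then proportional to $(\delta,\delta^2,1)$. It has two equal entries only if $\delta^2=1$, again a contradiction.

\emph{Case $\delta=-1$.}
By Lemma~\ref{lem:minus}, for each pair $q$ of legs, $\partial_qK$ is equivalent to a nonzero multiple of a pairing $\sigma_q$. For disjoint pairs $q,q'$, the pairings underlying $\partial_{q'}\sigma_q$ and $\partial_q\sigma_{q'}$ coincide.

Form a $6\times6$ matrix of zeros and ones, indexed by the pairs $q\subset L$ and $q'\subset R$. Put a one where this common pairing joins the two legs of $L\setminus q$. If $\sigma_q$ already joins these legs, row $q$ is full. Otherwise $\sigma_q$ joins them to a pair $\lambda(q)\subset R$. Then the only one in row $q$ is in column $\lambda(q)$, and $\mu$ sends the pairing containing $q$ to the pairing containing $\lambda(q)$. In the same way, each column is full or contains exactly one $1$. There are three cases.
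\begin{itemize}
\item No row is full. Then the matrix is a permutation matrix, and $\mu$ is onto.
\item Some rows are full and some are not. Two full rows would make every column full, so there is just one. For every other row $q$, column $\lambda(q)$ contains two ones and is full. So these five rows have the same $\lambda(q)$, and $\mu$ is constant.
\item All rows are full. Fix legs $x\in L$ and $y\in R$. For $z\in L\setminus\{x\}$, let $q=L\setminus\{x,z\}$. Then $\partial_{xy}\sigma_q$, and hence $\partial_q\sigma_{xy}$, joins $z$ to the partner of $y$ in $\mu(\{q,\{x,z\}\})$. The pairing $\sigma_{xy}$ has one or three pairs between $L$ and $R$. If it has one, this partner is the same for all three $z$. If it has three, the three partners are distinct. A pairing of $R$ is determined by the partner of $y$, so $\mu$ is constant or bijective.\qedhere
\end{itemize}
\end{proof}

We can now treat all arities together.

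\begin{proof}[Proof of Theorem~\ref{thm:arity}]
We use induction on the arity. Let $f$ be a non-null gadget of arity $2k\ge6$. By Lemma~\ref{lem:line} and the induction hypothesis, for any two legs $i,j$,
\[
\partial_{ij}f\equiv c_{ij}\sigma_{ij}
\]
for some pairing $\sigma_{ij}$ and some $c_{ij}\ne0$. Put $N=\ip ff$.

\emph{Step 1: a candidate pair.}
Join two copies of $f$ along all legs except $a$ and $b$. The resulting gadget of arity four has the values
\begin{equation}\label{eq:triple}
\big(N,\ \ip f{X_{ab}f},\ \ip f{E_{ab}f}\big).
\end{equation}
The last entry is $c_{ab}^2\delta^{k-1}\neq0$. So the triple is marked, and in particular $N\ne0$. According as it is marked at $I$, $X$ or $E$, the number $\ip f{D_{ab}f}$ equals $0$, $(1-\delta)N$ or $(\delta-1)N$.

By Lemma~\ref{lem:ward}, these numbers sum over $b$ to $(\delta-1)N$. Hence there are legs $a,b$ for which~\eqref{eq:triple} equals $(N,N,\delta N)$. Fix such legs. With $P_\pm$ acting on them, this says
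\begin{equation}\label{eq:iso}
\ip f{P_+f}=\ip f{P_-f}=0.
\end{equation}
For a positive definite form we could now conclude that $f=P_0f$. The next two steps replace that argument.

\emph{Step 2: a vanishing sum.}
Let $J=X_{ab}-E_{ab}/\delta=P_+-P_-$. For each pair $\{c,d\}$ disjoint from $\{a,b\}$, define
\[
\theta_{cd}=\ip f{JD_{cd}f}.
\]
By~\eqref{eq:casimir}, the operator $J\sum D_{cd}$ is a linear combination of $P_+$ and $P_-$. So~\eqref{eq:iso} gives
\begin{equation}\label{eq:sum}
\sum_{\{c,d\}}\theta_{cd}=0.
\end{equation}

\emph{Step 3: the terms of the sum.}
Fix $\{c,d\}$, and join two copies of $f$ along all legs except $a,b,c,d$. This gives a gadget $K$ of arity eight. Let $R$ consist of the two copies of $a,b$, and let $L$ consist of the two copies of $c,d$. Closing $R$ by $Y$ and $L$ by $Y'$, where $Y,Y'\in\{I,X,E\}$, gives
\[
W(Y,Y')=\ip f{Y_{ab}Y'_{cd}f}.
\]
Since $W(I,I)=N\ne0$, the gadget is not null. All rows and columns of $W$ are marked, and column $Y'$ is marked at $\mu(Y')$. We list entries in the order $I,X,E$. By definition,
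\[
\theta_{cd}=W(X,E)-W(X,X)-\delta^{-1}\big(W(E,E)-W(E,X)\big).
\]

Column $I$ is $(N,N,\delta N)$, so $\mu(I)=E$. Column $E$ has the entries $c_{cd}^2\ip{\sigma_{cd}}{Y_{ab}\sigma_{cd}}$. It is marked at $E$ if $\{a,b\}\in\sigma_{cd}$, and at $I$ otherwise. For the same reason, row $E$ is marked at $E$ or at $I$. Lemma~\ref{lem:grid} leaves two cases.
\begin{itemize}
\item The map $\mu$ is constant. Then $\{a,b\}\in\sigma_{cd}$, and $W(E,Y')=\delta W(X,Y')$ for every $Y'$. So $\theta_{cd}=0$.
\item The map $\mu$ is bijective. Then $\mu(E)=I$ and $\mu(X)=X$. So column $X$ has the form $(w,\delta w,w)$ and column $E$ has the form $(\delta w',w',w')$. Row $E$ is $(\delta N,w,w')$, and hence $(w,w')$ is $(N,N)$ or $(\delta N,\delta^2N)$. Both possibilities give
\[
\theta_{cd}=(w'-\delta w)-\delta^{-1}(w'-w)=(1-\delta)N.
\]
\end{itemize}
Since $(1-\delta)N\ne0$, equation~\eqref{eq:sum} shows that the second case never occurs. Thus $\{a,b\}\in\sigma_{cd}$ for every pair $\{c,d\}$ disjoint from $\{a,b\}$.

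\emph{Step 4: the pair splits off.}
Put $h=f-E_{ab}f/\delta$. By Step 3, $\partial_{cd}h$ is null for every pair $\{c,d\}$ disjoint from $\{a,b\}$. As $k\ge3$, every pairing of the legs contains such a pair. So all values of $h$ vanish, and
\[
f\equiv\frac{E_{ab}f}{\delta}\equiv\frac{c_{ab}}\delta\,\big(\sigma_{ab}\cup\{\{a,b\}\}\big).
\]
Therefore $f$ is a wiring.
\end{proof}

\end{document}
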